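# A short proof of the large-data stability of contact–rarefaction waves with temperature-dependent transport coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang and R. Zhang proved that a weak superposition of a viscous contact wave and two rarefaction waves is stable under large $H^1$ perturbations, for the one-dimensional Navier–Stokes equations with viscosity $\tilde\mu\theta^\alpha$ ($\alpha$ small) and heat conductivity $\tilde\kappa\theta^\beta$ ($\beta\ge0$ arbitrary). We give a short, self-contained proof of their full result. The large-data temperature estimates are replaced by one linear differential inequality. It holds for every $\beta\ge0$ and is needed only on time intervals of fixed length.

## 1. Introduction

### 1.1 The theorem

We study $Z=(v,u,\theta)$ on $\mathbb R\times[0,\infty)$, solving

$$v_t=u_x,\qquad u_t+p_x=\tau_x,\qquad c_v\theta_t+pu_x=q_x+\tau u_x,\tag{1}$$

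where

$$p=\frac{R\theta}v,\quad \tau=\frac{\mu u_x}v,\quad q=\frac{\kappa\theta_x}v,\quad \mu=\tilde\mu\theta^\alpha,\quad\kappa=\tilde\kappa\theta^\beta,\quad c_v=\frac R{\gamma-1}.$$

The end states $Z_\pm=(v_\pm,u_\pm,\theta_\pm)$ are joined by a 1-rarefaction, a contact discontinuity and a 3-rarefaction, any of which may be trivial. After adding a constant to $u$, the intermediate states are $Z_\pm^*=(v^*_\pm,0,\theta^*_\pm)$, with common pressure $p^*$. The total strength is

$$\delta=|Z_--Z_-^*|_{\ell^1}+|\theta_+^*-\theta_-^*|+|Z_+-Z_+^*|_{\ell^1}.$$

The three smooth waves $Z_i=(V_i,U_i,\Theta_i)$ are the usual ones.

*Rarefactions* [MN]. Put $\lambda_\pm(v)=\pm(\gamma R\theta_\pm v_\pm^{\gamma-1}v^{-\gamma-1})^{1/2}$. Let $b$ solve

$$b_t+bb_x=0,\qquad b(x,0)=b_0(x)=\tfrac{b_r+b_l}2+\tfrac{b_r-b_l}2\tanh x.$$

With $(b_l,b_r)=(\lambda_-(v_-),\lambda_-(v_-^*))$, define

$$\lambda_-(V_1)=b,\qquad U_1=u_--\int_{v_-}^{V_1}\lambda_-,\qquad\Theta_1=\theta_-(v_-/V_1)^{\gamma-1}.$$

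Define $Z_3$ in the same way, with the index $+$ and $(b_l,b_r)=(\lambda_+(v_+^*),\lambda_+(v_+))$. In both cases $b_l\le b_r$, and the wave solves (1) with $\tau=q=0$.

*Contact wave.* Let $\Theta_2=\vartheta(x/\sqrt{1+t})$ be the monotone self-similar solution [DP] of

$$\Theta_t=(n(\Theta)\Theta_x)_x,\qquad n(\Theta)=\frac{\tilde\kappa(\gamma-1)p^*}{\gamma R^2}\Theta^{\beta-1},\qquad\vartheta(\pm\infty)=\theta_\pm^*.$$

Put $V_2=R\Theta_2/p^*$ and $U_2=(R/p^*)\,n(\Theta_2)\Theta_{2,x}$. Then $Z_2$ solves the first and third equations of (1) with $\tau=0$.

The composite wave and the perturbation are

$$\bar Z=(V,U,\Theta)=Z_1+Z_2+Z_3-Z_-^*-Z_+^*,\qquad W=(\phi,\psi,\zeta)=Z-\bar Z.$$

Write $P=R\Theta/V$, $\rho=U_{1,x}+U_{3,x}$, $\Phi(z)=z-1-\log z$, and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R)}$. Set

$$Q=P\Big(\Phi\big(\tfrac{\theta V}{\Theta v}\big)+\gamma\Phi\big(\tfrac vV\big)\Big),\qquad \mathcal N(T)=\sup_{t\le T}\|W\|_{H^1}^2+\int_0^T\|(W_x,\psi_{xx},\zeta_{xx},\psi_t,\zeta_t)\|^2dt .$$

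A *strong solution* on $[0,T]$ has $W\in C([0,T];H^1)$, $\mathcal N(T)<\infty$ and $\inf v,\inf\theta>0$.

**Theorem.** *Fix $\beta\ge0$, $\gamma>1$, positive numbers $R,\tilde\mu,\tilde\kappa,N_0,\underline v_0,\underline\theta_0$, and a compact set $\mathcal K\subset(0,\infty)\times\mathbb R\times(0,\infty)$. There are $\varepsilon_0,C>0$, depending only on these data, with the following property. If $Z_\pm\in\mathcal K$, $0\le\alpha,\delta\le\varepsilon_0$, and*

$$\|W(0)\|_{H^1}\le N_0,\qquad v(\cdot,0)\ge\underline v_0,\qquad\theta(\cdot,0)\ge\underline\theta_0,$$

*then (1) has a unique global strong solution. It satisfies*

$$C^{-1}\le v,\theta\le C,\qquad\mathcal N(\infty)+\int_0^\infty\!\!\int\rho\,Q\,dx\,dt\le C,\qquad\lim_{t\to\infty}\|W(t)\|_\infty=0 .$$

This is Theorem 1.2 of [WZ]. Their Theorem 1.1 is the case in which both rarefactions are trivial.

### 1.2 Previous results

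For constant coefficients and equal end states, the large-data theory is due to Kazhikhov and Shelukhin [KS], Jiang [J] (uniform bounds for $v$), and Li and Liang [LL] (uniform bounds for $\theta$). For constant coefficients, Huang, Li and Matsumura [HLM] proved stability of the composite wave under small perturbations, and Huang and Wang [HW] allowed large ones.

A small viscosity exponent was used by T. Wang and Zhao [WaZh] near constant states. As reported in [WZ], Dong and Guo treated the present power laws for equal end states, and treated composite waves for $\gamma$ close to $1$.

The theorem above is due to Wang and Zhang [WZ]. Theirs is the only earlier proof I know, although I could not search the literature.

### 1.3 What is new

The hard part is to bound $\theta$. In [WZ, Lemmas 3.5–3.8] this takes a twenty-term truncated energy identity, high moments of the velocity, negative and high powers of $\theta$, and estimates of $\phi_x,\psi_x,\zeta_x$ made before $\theta$ is known to be bounded. The argument splits into cases at $\beta=\frac12$, $1$ and $2$. The wave errors must be integrated over all time in each estimate, and they are then re-examined for the composite wave.

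Two observations remove this machinery.

1. **Restarting.** Every time interval of a fixed length $L$ contains a time at which the entropy dissipation $D$ is small. At that time $\theta$, $1/\theta$ and $\|u_x\|$ are bounded. It therefore suffices to propagate temperature bounds for a time $L$, which requires no decay of the wave.

2. **One linear inequality.** The entropy gives $\|u\|_\infty^2+\|\theta\|_\infty^{\beta+1}\le C(1+D)$. These are exactly the coefficients that appear when the energy estimate for the stress is coupled with the multiplier $\theta^{\beta+1}$ in the heat equation. The result is the linear inequality (22), for all $\beta\ge0$. The maximum principle then bounds $\theta$.

The remaining $H^1$ estimates are then those of a uniformly parabolic problem, and the composite wave is handled in one pass.

I use the following known ideas, each proved here in the form needed:

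- the weights of [HLM];
- the volume formula of [KS], localized as in [J];
- truncation at high temperature, as in [LL];
- energy estimates for the effective viscous flux [H, Li];
- Kanel's estimate for $v_x$ [K].

The restarting argument is in the spirit of the uniform Gronwall lemma. No stability or global existence theorem is cited, nor any lemma of [WZ].

Throughout, $c,C>0$ depend only on the data in the Theorem, and $\alpha,\delta\le1$. We often use $\|f\|_\infty^2\le2\|f\|\|f_x\|$.

## 2. The wave

Let $\bar\tau,\bar q$ be $\tau,q$ evaluated at $\bar Z$. Define the residual $r=(r_1,r_2)$ by

$$r_1=U_t+P_x-\bar\tau_x,\qquad r_2=c_v\Theta_t+PU_x-\bar q_x-\bar\tau U_x .$$

Put

$$\ell=|\bar Z_x|,\qquad m(t)=\min\{\delta,(1+t)^{-1}\},\qquad w=(1+t)^{-1/2}e^{-ax^2/(1+t)} .$$

Note that $\int_0^\infty m^2\le2\delta$ and $\int_0^\infty m^{4/3}\le4\delta^{1/3}$.

**Lemma 1.** *For small $\delta$ and some $a>0$ depending only on the data, we have $V_t=U_x$, $\rho\ge0$, $c\le V,\Theta\le C$, $|U|\le C$, and*

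$$\|(\bar Z_x,\bar Z_t)\|_{L^1\cap L^\infty}\le C\delta,\qquad\|r\|_{L^1\cap L^\infty}\le Cm,\tag{2}$$

$$\ell\le C(\delta\sqrt{1+t}\,w^2+m)\le C(\delta w+m),\qquad|U_x|+|\bar Z_t|+|\bar Z_{xx}|\le Cm,\tag{3}$$

$$|U_x-\rho|+|c_v\Theta_t+P\rho|\le C\delta(w^2+e^{-ct}).\tag{4}$$

*Proof.* *Contact wave.* The function $f(\xi)=n(\vartheta)\vartheta'$ solves $f'=-\xi f/(2n(\vartheta))$, and $\int|\vartheta'|\le\delta$. Hence $|f(0)|\le C\delta$, and the first three derivatives of $\vartheta$ are bounded by $C\delta e^{-c\xi^2}$. For small $a$ this gives

$$(1+t)^{-1/2}|Z_{2,x}|+|(U_{2,x},Z_{2,t},Z_{2,xx})|+(1+t)^{1/2}|(U_{2,t},U_{2,xx})|\le C\delta w^2 .$$

*Rarefactions.* Along $x=y+tb_0(y)$,

$$b_x=\frac{b_0'}{1+tb_0'},\qquad b_{xx}=\frac{b_0''}{(1+tb_0')^3}.$$

Thus $0\le b_x\le Cm$, $|b_{xx}|\le2b_x$ and $\|b_x\|_1\le C\delta$. Since $b_x$ first increases and then decreases in $x$, we have $\|b_{xx}\|_1=2\|b_x\|_\infty\le Cm$. For $i=1,3$, $Z_i$ is a smooth function of $b$, and $U_{i,x}=2V_ib_x/(\gamma+1)\ge0$. This proves everything except (4) and the bound for $r$.

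*Interactions.* Choose $c_0>0$ with $|b|\ge2c_0$ for both rarefactions. Assign to $Z_1,Z_2,Z_3$ the sectors $x<-c_0t$, $|x|\le c_0t$ and $x>c_0t$. Outside its sector, each wave differs from the adjacent intermediate state by at most $C\delta e^{-c(|x|+t)}$, together with two $x$-derivatives. Indeed, there $|y|\ge c(|x|+t)$ for a rarefaction, and $x^2/(1+t)\ge c(|x|+t)-C$ for the contact wave. Hence

$$\mathcal I:=\sum_i|\bar Z-Z_i|\,(|Z_{i,x}|+|Z_{i,xx}|)\le C\delta e^{-c(|x|+t)} .$$

Let $P_i,q_i$ be $p,q$ evaluated at $Z_i$. The equations for the three waves give

$$c_v\Theta_t+P\rho=c_v\Theta_{2,t}+\sum_{i=1,3}(P-P_i)U_{i,x},$$

which proves (4). They also give

$$r_1=U_{2,t}+\Big(P-\sum_iP_i\Big)_x-\bar\tau_x,\qquad r_2=\sum_i(P-P_i)U_{i,x}+(q_2-\bar q)_x-\bar\tau U_x .$$

Therefore

$$|r|\le C\Big(\mathcal I+|(U_{2,t},U_{2,xx},Z_{1,xx},Z_{3,xx})|+m\sum_i|Z_{i,x}|\Big).$$

Each term has norm at most $Cm$ in $L^1\cap L^\infty$. ∎

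## 3. Reduction to an a priori estimate

Consider the following condition on a strong solution:

$$M^{-1}\le v,\theta\le M\ \text{ on }\mathbb R\times[0,T],\qquad\mathcal N(T)\le M.\tag{$H_M$}$$

**Proposition 2.** *There is $C_0$, depending only on the data, with the following property. For every $M\ge1$ there is $\varepsilon(M)>0$, independent of $T$, such that if $\alpha,\delta\le\varepsilon(M)$, then $(H_M)$ implies $(H_{C_0})$ and $\int_0^T\!\int\rho Q\le C_0$.*

*Proof of the Theorem.* Enlarge $C_0$ so that $(H_{C_0})$ holds at $T=0$. Take $M=2C_0$ and $\varepsilon_0=\varepsilon(M)$. There is a unique local solution, whose life span is bounded below in terms of the $H^1$ norm and the lower bounds of $v,\theta$ (see the Appendix). By continuity in $T$ and Proposition 2, $(H_{C_0})$ holds as long as the solution exists. So the solution is global and obeys the stated bounds.

Moreover $\int_0^\infty\|W\|_\infty^4\le C\int_0^\infty\|W_x\|^2<\infty$. Since $W_t\in L^2(0,\infty;L^2)$,

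$$\|W(t)-W(s)\|_\infty^2\le C\|W(t)-W(s)\|\le C|t-s|^{1/2}.$$

Thus $\|W\|_\infty^4$ is integrable and uniformly continuous, so it tends to $0$. ∎

Sections 4–6 prove Proposition 2. **From now on we assume $(H_M)$.**

The letter $K$ and the constants in $O(\cdot)$ may depend on $M$, whereas $c$ and $C$ may not. No constant depends on $T$, $\alpha$ or $\delta$. We shrink $\varepsilon(M)$ finitely many times to make $K\alpha$ and $K\delta^{1/4}$ as small as needed. In particular,

$$|W|\le K,\qquad|\mu-\tilde\mu|+|\mu'(\theta)|\le K\alpha,\qquad\tilde\mu/2\le\mu\le2\tilde\mu .$$

We write $\iint$ for $\int_0^T\!\int_{\mathbb R}$. In the energy identities below, $u_{xt}$ and $\zeta_{xt}$ are removed by an integration by parts in $x$. The resulting chain-rule formulas hold for smooth $W$, and hence by density in the class of strong solutions.

## 4. The entropy estimate

For an expression $f$ in $Z$ and $Z_x$, let $[f]$ be its value at $Z$ minus its value at $\bar Z$. Then

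$$\begin{aligned}\phi_t&=\psi_x,\\ \psi_t+[p]_x&=[\tau]_x-r_1,\\ c_v\zeta_t+p\psi_x+[p]U_x&=[q]_x+[\tau u_x]-r_2 .\end{aligned}\tag{5}$$

Put $g=|W_x|+\ell|W|$. By the mean value theorem:

- if $f=f(Z)$, then $[f]=O(|W|)$ and $[f]_x=O(g)$;
- if $f$ is linear in $Z_x$, then $[f]=O(g)$;
- if $f$ is quadratic in $Z_x$, then $[f]=O(g^2+\ell g)$, so $|W|\,[f]=O(g^2)$.

More precisely,

$$[\tau]=\frac\mu v\psi_x+O(\ell|W|),\qquad[q]=\frac\kappa v\zeta_x+O(\ell|W|),\qquad[\tau u_x]=\frac\mu v\psi_x^2+O(\ell g).\tag{6}$$

Let $J=\iint w^2|W|^2$, which is finite. By $(H_M)$, $\int_0^T\|W\|_\infty^4\le K$. So (2), (3) and Hölder's inequality give

$$\iint|r||W|\le K\delta^{1/4},\qquad\iint\ell^2|W|^2\le C\delta^2J+K\delta,\qquad\iint g^2\le K+C\delta^2J.\tag{7}$$

**Lemma 3.** *We have $J\le K$. Consequently,*

$$\iint g^2\le K,\qquad\iint\ell^2|W|^2\le K\delta,\qquad\iint\ell|W|g\le K\delta^{1/2}.\tag{8}$$

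*Proof.* We use the two weights of [HLM].

*Entropy mode.* By (1),

$$(R\log v+c_v\log\theta)_t=(q/\theta)_x+q\theta_x/\theta^2+\tau u_x/\theta .$$

The wave satisfies the same equation with the extra term $r_2/\Theta$. Hence $S=[R\log v+c_v\log\theta]$ satisfies

$$(S^2/2)_t=(S\,[q/\theta])_x+O(g^2+|r||W|).$$

Multiply by $G^2$, where $G=\int_{-\infty}^xw$ is bounded and $4aG_t=w_x$. Since

$$4a\int GG_tS^2=-\int w^2S^2-2\int GwSS_x,$$

integration gives

$$\iint w^2S^2\le K+K\iint(g^2+w|W|g).\tag{9}$$

*Acoustic modes.* Put $\Pi=v[p]=R\zeta-P\phi$. By (5) and (3),

$$\Pi_t+\gamma P\psi_x=(\gamma-1)[q]_x+O\big(|W||W_x|+m|W|+g^2+\ell g+|r|\big).$$

Combining this with the equation for $\psi$ gives

$$(\Pi\psi)_t+\Big(\frac{\gamma P\psi^2+v[p]^2}2-(\gamma-1)\psi[q]-\Pi[\tau]\Big)_x=O\big(g^2+(|W_x|+\ell+m)|W|^2+|r||W|\big).$$

Multiply by $\omega=\int_{-\infty}^xw^2$ and integrate. We have $\omega\le C(1+t)^{-1/2}$ and, by (3),

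$$|\omega_t|+\omega(\ell+m)\le C\delta w^2+C(1+t)^{-3/2}.$$

Also, by Hölder's inequality with exponents $4,4,2$,

$$\iint\omega|W|^2|W_x|\le K\int_0^T(1+t)^{-1/2}\|W\|_\infty\|W_x\|\,dt\le K .$$

Since $w\le1$, we obtain

$$\iint w^2(\psi^2+[p]^2)\le K+K\delta J+K\iint(g^2+w|W|g).\tag{10}$$

The pair $(S,[\log p])$ is an invertible linear function of $([\log v],[\log\theta])$. Hence $|W|^2\le K(S^2+\psi^2+[p]^2)$. Adding (9) and (10), and using Young's inequality and (7), we get $J\le K+K\delta J+J/2$. For small $\delta$ this gives $J\le K$. ∎

Define

$$\eta=\frac{\psi^2}2+R\Theta\Phi\Big(\frac vV\Big)+c_v\Theta\Phi\Big(\frac\theta\Theta\Big),\qquad D(t)=\int\Big(\frac{\psi_x^2}{v\theta}+\frac{\theta^{\beta-2}\zeta_x^2}v\Big)dx .$$

**Lemma 4.** *With $C$ independent of $M$,*

$$\sup_{t\le T}\int\eta\,dx+\int_0^TD\,dt+\iint\rho Q\le C.\tag{11}$$

*Proof.* Multiply the three equations (5) by $P-R\Theta/v$, $\psi$ and $\zeta/\theta$, add, and integrate. The pressure terms containing $\psi_x$ cancel. The chain rule gives

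$$\frac d{dt}\int\eta+\int\Big([\tau]\psi_x-\frac\zeta\theta[\tau u_x]+[q]\Big(\frac\zeta\theta\Big)_x\Big)+\int\mathcal Q=-\int\Big(r_1\psi+r_2\frac\zeta\theta\Big),$$

where

$$\mathcal Q=\Big(\frac{P\phi^2}{vV}+[p]\frac\zeta\theta\Big)U_x-\Big((\gamma-1)\Phi\big(\tfrac vV\big)-\Phi\big(\tfrac\Theta\theta\big)\Big)c_v\Theta_t .$$

By (6), the second integrand equals

$$\frac{\mu\Theta}{v\theta}\psi_x^2+\frac{\kappa\Theta}{v\theta^2}\zeta_x^2+O(\ell|W|g).$$

With $y=v/V$ and $z=\theta/\Theta$ we have the identity

$$\frac{(y-1)^2}y+\Big(\frac zy-1\Big)\Big(1-\frac1z\Big)-\Phi\Big(\frac1z\Big)=\Phi\Big(\frac zy\Big)+\Phi(y).$$

So (4) gives $\mathcal Q=\rho Q+O\big(\delta(w^2+e^{-ct})|W|^2\big)$. By (7) and Lemma 3, the space-time integrals of all the error terms total at most $K\delta^{1/4}\le1$. Finally, $\int\eta(x,0)\,dx\le C$. ∎

## 5. Pointwise bounds

We now prove that $c\le v,\theta\le C$. In terms of the stress $\sigma=\tau-p$, the equations read

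$$u_t=\sigma_x,\qquad c_v\theta_t=q_x+\sigma u_x .\tag{12}$$

### Step 1. Consequences of the entropy bound

Let $I$ be any interval of length one. From (11), the inequality $z+|\log z|\le C(1+\Phi(z))$, and then Jensen's inequality,

$$\int_I(u^2+v+\theta+|\log v|+|\log\theta|)\le C,\qquad\int_Iv,\ \int_I\theta,\ \int_Ip\ \ge c.\tag{13}$$

By (2),

$$\int\Big(\frac{u_x^2}{v\theta}+\frac{\theta^{\beta-2}\theta_x^2}v\Big)\le2D+K\delta^2.\tag{14}$$

The Cauchy–Schwarz inequality therefore gives

$$\Big(\int_I|u_x|+\big|(\theta^{(\beta+1)/2})_x\big|\Big)^2\le C(D+K\delta^2)\int_Iv\theta\le C\|v\|_\infty D+K\delta^2 .$$

By (13), $I$ contains a point where $|u|\le C$ and a point where $c\le\theta\le C$. Hence, everywhere,

$$u^2+\theta^{\beta+1}\le C+C\|v\|_\infty D,\qquad\theta^{\beta+1}\ge c-C\|v\|_\infty D.\tag{15}$$

### Step 2. The volume, and good times

Write $\sigma=\tilde\mu(\log v)_t-p+\hat\tau$, where $\hat\tau=(\mu-\tilde\mu)u_x/v$. By $(H_M)$,

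$$\int_s^t\|\hat\tau\|_\infty\le K\alpha(1+t-s).$$

For $x\in I$, (12) gives $\sigma(x,t)-\int_I\sigma=\partial_t\int_I\int_y^xu(x',t)\,dx'\,dy$. Set

$$B=\int_I\log v+\frac1{\tilde\mu}\int_I\int_y^xu\,dx'\,dy,\qquad z=ve^{-B}.$$

Then $|B|\le C$ by (13), and the preceding identity becomes

$$\tilde\mu z_t+\Lambda z=R\theta e^{-B},\qquad\Lambda=\int_Ip+\hat\tau-\int_I\hat\tau .\tag{16}$$

We claim that

$$c(t-s)-C\le\int_s^t\Lambda\le C(1+t-s).$$

The lower bound follows from $\int_Ip\ge c$ and the smallness of $K\alpha$. For the upper bound, integrate (16) over $I$ and divide by $\bar z=\int_Iz$, which lies in $[c,C]$. This gives

$$\int_Ip\le C+2\|\hat\tau\|_\infty-\tilde\mu(\log\bar z)_t,$$

and integration in time proves the claim.

Solving the linear equation (16), we obtain, for all $x$,

$$ce^{-Ct}+c\int_0^te^{-C(t-s)}\theta(x,s)\,ds\le v(x,t)\le C+C\int_0^te^{-c(t-s)}\theta(x,s)\,ds.\tag{17}$$

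Since $\theta\le1+\theta^{\beta+1}$, (15) and (17) give $\|v(t)\|_\infty\le C+C\int_0^tD\|v\|_\infty$. By Gronwall's inequality and (11), $v\le C$.

By (15), we can now fix $d>0$, depending only on the data, such that $D(s)\le d$ implies $c\le\theta(\cdot,s)\le C$. Call such a time $s$ *good*. By (11) and (14),

$$c\le\theta(\cdot,s)\le C,\qquad\|W(s)\|+\|u_x(s)\|\le C\qquad\text{if $s$ is good or $s=0$.}\tag{18}$$

By (11), the times that are not good have total measure at most $C/d$. Put $L=1+C/d$. Every interval of length $L$ in $[0,T]$ then contains a set of good times of measure at least $1$.

The left inequality in (17) now gives $v\ge c$: use its first term if $t\le L$, and its second term if $t>L$. Thus

$$c\le v\le C,\qquad\|\phi\|\le C,\qquad\|u\|_\infty^2+\|\theta\|_\infty^{\beta+1}\le C(1+D).\tag{19}$$

**For the rest of this section, fix $t_1\in[0,T]$ and choose $s\in[0,t_1]$ with $t_1-s\le L$ at which (18) holds.**

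### Step 3. The key estimate

**Lemma 5.** $\displaystyle\int_s^{t_1}\|\sigma\|_\infty^2\,dt\le C.$

*Proof.* Put $k=2\sup\Theta$ and

$$F=\sigma+P,\qquad H(\theta)=\int_0^\theta(y^{\beta+1}-k^{\beta+1})_+\,dy,\qquad Y=1+\int\big(vF^2+AH(\theta)\big).$$

The constant $A\ge1$ is chosen below, and the constants before that choice do not depend on it.

Considering $\theta\le2k$ and $\theta>2k$ separately, we see that $\zeta^2\le C(\eta+H(\theta))$. Also $\mu u_x=vF+R\zeta-P\phi$. Hence

$$\|F\|^2+\|\zeta\|^2+\|u_x\|^2\le CY .$$

*The heat equation.* Multiply the second equation of (12) by $H'(\theta)$. This multiplier vanishes unless $\theta>k$, and it is at most $C(1+D)$ by (19). Where $\theta>k$ we have $\zeta\ge k/2$, so $|\sigma|\le|F|+C|\zeta|$. Since $\theta^\beta\theta_x=vq/\tilde\kappa$, we get

$$c_v\frac d{dt}\int H(\theta)+\frac{\beta+1}{\tilde\kappa}\int_{\{\theta>k\}}vq^2=\int H'(\theta)\sigma u_x\le C(1+D)Y.\tag{20}$$

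*The stress.* Differentiate $vF=\mu u_x-R\theta+Pv$ in time and use (12):

$$(vF)_t=\mu u_{tx}+\mu_tu_x-(\gamma-1)(q_x+Fu_x)+\gamma Pu_x+vP_t .$$

We have $\frac12(vF^2)_t=F(vF)_t-\frac12F^2u_x$, $u_t=F_x-P_x$ and $\int F^2u_x=-2\int uFF_x$. Therefore

$$\frac12\frac d{dt}\int vF^2+\int\mu F_x^2=\int F_x\big(\mu P_x+(\gamma-1)q+(2\gamma-1)uF\big)+\int F(\gamma Pu_x+vP_t)+E,$$

where $E=\int F(\mu_tu_x-\mu_xu_t)$. The terms on the right are controlled as follows:

- $\|P_x\|+\|P_t\|\le C$, by (2);
- $\|uF\|^2\le C(1+D)Y$, by (19);
- $\int_{\{\theta\le k\}}q^2\le C(1+D)$, by (14) and $v\ge c$.

Young's inequality gives

$$\frac d{dt}\int vF^2+c\|F_x\|^2\le C\int_{\{\theta>k\}}q^2+C(1+D)Y+2|E|.\tag{21}$$

Add $A/c_v$ times (20) to (21), with $A$ large enough to absorb the integral of $q^2$. The result is

$$\boxed{\,Y'+c\|F_x\|^2\le C(1+D)\,Y+2|E|\,}\tag{22}$$

By $(H_M)$,

$$|E|\le K\alpha\|F\|_\infty\big(\|\theta_t\|\|u_x\|+\|\theta_x\|\|u_t\|\big)\le K\alpha\big(1+\|(\psi_{xx},\psi_t,\zeta_t)\|^2\big).$$

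Since $t_1-s\le L$, it follows that $\int_s^{t_1}|E|\le K\alpha\le1$. Moreover $\int_s^{t_1}(1+D)\le C$.

Finally $Y(s)\le C$ by (18), because $H(\theta)\le C\zeta^2$ when $\theta\le C$. Gronwall's inequality gives

$$\sup_{[s,t_1]}Y+\int_s^{t_1}\|F_x\|^2\le C.$$

The lemma follows, since $\|\sigma\|_\infty^2\le C(1+\|F\|_{H^1}^2)$. ∎

### Step 4. The temperature

We compare $\theta$ on $[s,t_1]$ with functions $h(t)$ of time alone.

*Lower bound.* Completing the square gives

$$\sigma u_x=\frac{\mu u_x^2-R\theta u_x}v\ge-\frac{R^2\theta^2}{4\mu v}\ge-C_1\theta^2,$$

where $C_1$ depends only on the data. Let $h$ solve $c_vh'=-C_1h^2$ with $h(s)=\min\{\inf\theta(\cdot,s),\frac12\inf\Theta\}\ge c$. Where $\theta<h$ we have $c_vh'\le\sigma u_x$.

The function $(h-\theta)_+$ has bounded support in $x$ and vanishes at time $s$. By (12),

$$\frac{c_v}2\frac d{dt}\|(h-\theta)_+\|^2\le-\int_{\{\theta<h\}}q\theta_x\le0 .$$

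Hence $\theta(\cdot,t_1)\ge h(t_1)\ge\big(h(s)^{-1}+C_1L/c_v\big)^{-1}\ge c$.

*Upper bound.* Since $\|\theta\|_\infty\ge c$,

$$\sigma u_x=\frac{\sigma(v\sigma+R\theta)}\mu\le C(1+\|\sigma\|_\infty^2)\|\theta\|_\infty .$$

Now let $c_vh'$ equal the right-hand side, with $h(s)=\max\{\|\theta(s)\|_\infty,k\}\le C$. The same argument, applied to $(\theta-h)_+$, gives $\theta\le h$. That is,

$$\|\theta(t)\|_\infty\le C+C\int_s^t(1+\|\sigma\|_\infty^2)\|\theta\|_\infty\qquad(s\le t\le t_1).$$

Lemma 5 and Gronwall's inequality give $\|\theta(t_1)\|_\infty\le C$.

Since $t_1$ was arbitrary, we conclude, using (11), that

$$c\le v,\theta\le C,\qquad\sup_{t\le T}\|W\|^2+\iint(\psi_x^2+\zeta_x^2)\le C.\tag{23}$$

## 6. The derivative estimates

Put $\chi=\phi_x/v$ and $j=\kappa\zeta_x$. Since $[\tau]=\mu\psi_x/v+[\mu/v]U_x$ and $[q]=j/v+[\kappa/v]\Theta_x$, the system (5) gives

$$\begin{aligned}\chi_t&=(\psi_x/v)_x+f_0,\\ \psi_t&=\tilde\mu(\psi_x/v)_x+p\chi-R\zeta_x/v+f_1,\\ c_v\zeta_t&=(j/v)_x-p\psi_x+\mu\psi_x^2/v+f_2 .\end{aligned}\tag{24}$$

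Here $f_0=(V_x\psi_x-U_x\phi_x)/v^2=O(\ell g)$. By (3) and (6),

$$|f_1|+|f_2|\le K\big(\ell|W|+\ell g+m|W|+|r|+\alpha|\psi_{xx}|+\alpha|\psi_x||Z_x|\big).$$

Note that $\iint\psi_x^2|Z_x|^2\le\sup_t\|Z_x\|^2\int_0^T\|\psi_x\|_\infty^2\le K$. So (2) and (8) give

$$\iint\big(f_0^2+f_1^2+f_2^2+|\psi f_0|\big)\le K(\delta^{1/2}+\alpha^2)\le1.\tag{25}$$

*Volume.* The first two equations of (24) give

$$\frac d{dt}\int\Big(\frac{\tilde\mu}2\chi^2-\psi\chi\Big)+\int p\chi^2=\int\chi\Big(\frac{R\zeta_x}v+\tilde\mu f_0-f_1\Big)+\int\Big(\frac{\psi_x^2}v-\psi f_0\Big).$$

By (23), (25) and Young's inequality,

$$\sup_{t\le T}\|\phi_x\|^2+\iint\phi_x^2\le C.$$

In particular $\|v_x\|\le C$, so

$$\|fv_x\|^2\le C\|f\|\|f_x\|\qquad\text{for all }f\in H^1.\tag{26}$$

*Velocity.* Multiply the second equation of (24) by $-\psi_{xx}$ and use (26) with $f=\psi_x$:

$$\frac d{dt}\|\psi_x\|^2+c\|\psi_{xx}\|^2\le C(\|W_x\|^2+\|f_1\|^2).$$

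Hence $\sup_t\|\psi_x\|^2+\iint\psi_{xx}^2\le C$. It follows that $\iint\psi_x^4\le C$.

*Temperature.* We have $j_t=(\kappa\zeta_t)_x+\kappa'(\theta)(\Theta_t\zeta_x-\Theta_x\zeta_t)$. Therefore

$$\frac12\frac d{dt}\|j\|^2+\int\kappa j_x\zeta_t=\int\kappa'(\theta)\,j\,(\Theta_t\zeta_x-\Theta_x\zeta_t).$$

By (2) and $(H_M)$, the right side has $L^1(0,T)$ norm at most $K\delta\le1$. The third equation of (24), and (26) with $f=j$, give

$$\int\kappa j_x\zeta_t\ge c\|j_x\|^2-C\int\big(|W_x|^2+\psi_x^4+f_2^2\big).$$

Hence $\sup_t\|\zeta_x\|^2+\iint j_x^2\le C$.

Since $\kappa\zeta_{xx}=j_x-\kappa'(\theta)\theta_x\zeta_x$ and $\|\theta_x\|\le C$, we have $\|\zeta_{xx}\|\le C\|j\|_{H^1}$. So $\iint\zeta_{xx}^2\le C$. Finally, (24)–(26) give $\iint(\psi_t^2+\zeta_t^2)\le C$.

Thus $\mathcal N(T)\le C$. Together with (23) and (11), this proves Proposition 2, and hence the Theorem. ∎

## Appendix. Local existence and uniqueness

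We include the standard argument for completeness. The bounds on the wave are uniform in time, so we may call the starting time $0$. Constants here depend on $\|W_0\|_{H^1}$ and on the lower bounds of $v_0,\theta_0$.

Put $y=(\psi,\zeta)$ and $\phi=\phi_0+\int_0^t\psi_x$. Let $\mathcal A=\operatorname{diag}(\mu/v,\kappa/(c_vv))$, with initial value $\mathcal A_0$. Then (5) reads

$$y_t-\mathcal A_0y_{xx}=(\mathcal A-\mathcal A_0)y_{xx}+\mathcal B.\tag{27}$$

Here $\mathcal B$ is the sum of $-(r_1,r_2/c_v)$, terms linear in $(W,W_x)$, and terms bilinear in $(W_x,y_x)$. Their coefficients are bounded and Lipschitz in $W$ while $v,\theta$ stay in a compact subset of $(0,\infty)$.

For $T\le1$, let $X$ be the space of $y\in C([0,T];H^1)$ with finite norm

$$\|y\|_X=\|y\|_{L^\infty H^1}+\|(y_t,y_{xx})\|_{L^2L^2}.$$

Testing the linear equation $y_t-\mathcal A_0y_{xx}=f$ with $-y_{xx}$ gives $\|y\|_X\le C(\|y_0\|_{H^1}+\|f\|_{L^2L^2})$. The method of continuity, starting from the heat equation, shows that this linear problem is uniquely solvable in $X$.

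By Sobolev's inequality,

$$\|W-W_0\|_{L^\infty L^\infty}+\|\phi-\phi_0\|_{L^\infty H^1}+\|y_x\|_{L^2L^\infty}\le CT^{1/4}\|y\|_X .$$

The same bound holds for differences of two elements with the same initial data.

Consider the ball $\{\|y\|_X\le\varrho,\ y(0)=y_0\}$. For small $T$, the functions $v,\theta$ stay above half their initial lower bounds on this ball. As a map into $L^2L^2$, the right side of (27) then has size and Lipschitz constant at most $C(\varrho)T^{1/4}$. Choosing $\varrho$ large and then $T$ small, the contraction principle gives a strong solution with the life span claimed in Section 3.

Any two strong solutions with the same data lie in a common ball. They therefore agree for a short time, and by continuation they agree as long as both exist. ∎

## References

Bibliographic details other than [WZ] are given from memory.

- **[DP]** C. J. van Duyn, L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, *Nonlinear Anal.* 1 (1977).
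- **[H]** D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995).
- **[HLM]** F. Huang, J. Li, A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier–Stokes system, *Arch. Ration. Mech. Anal.* 197 (2010).
- **[HW]** F. Huang, T. Wang, Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system, *Indiana Univ. Math. J.* 65 (2016).
- **[J]** S. Jiang, Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains, *Comm. Math. Phys.* 200 (1999).
- **[K]** Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, *Differential Equations* 4 (1968).
- **[KS]** A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, *J. Appl. Math. Mech.* 41 (1977).
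- **[Li]** Jinkai Li, Global well-posedness of the one-dimensional compressible Navier–Stokes equations with constant heat conductivity and nonnegative density, *SIAM J. Math. Anal.* 51 (2019).
- **[LL]** Jing Li, Z. Liang, Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data, *Arch. Ration. Mech. Anal.* 220 (2016).
- **[MN]** A. Matsumura, K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, *Japan J. Appl. Math.* 3 (1986).
- **[WaZh]** T. Wang, H. Zhao, One-dimensional compressible heat-conducting gas with temperature-dependent viscosity, *Math. Models Methods Appl. Sci.* 26 (2016).
- **[WZ]** H. Wang, R. Zhang, Global stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system with temperature-dependent transport coefficients and large data, arXiv preprint, September 2026.
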